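\documentclass[letterpaper,12pt,reqno]{amsart}
\usepackage[margin=2.9cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\Fill}{\mathsf{Fill}}
\newcommand{\Hom}{\mathsf{Hom}}
\newcommand{\Map}{\mathsf{Map}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\pp}{\mathbin{\Box}}
\newcommand{\into}{\hookrightarrow}
\newcommand{\id}{\operatorname{id}}

\begin{document}

\title{Model structures defined by generalized horns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Feller proved that quasi-2-Segal sets are the fibrant objects of a model structure which is Quillen equivalent to one for complete 2-Segal spaces. We find the whole range of horn filling conditions for which such a theorem holds. For a set of generalized horns containing their spines, the simplicial sets with fillers are the fibrant objects of a Cisinski model structure if and only if they are the quasi-2-Segal sets satisfying five truncation conditions, and the Quillen equivalences hold in every such case. In particular, the existence of a model structure forces the 2-Segal condition. For arbitrary generalized horns with contractible spaces of fillers, the only further examples are truncated Kan complexes. We also show that these hypotheses cannot both be dropped, by using generalized horns to define a model structure for 3-Segal spaces with invertible edges.
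\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Quasi-categories are defined by a horn filling condition, and they are the fibrant objects of Joyal's model structure on simplicial sets \cite{Joyal:theory}. Joyal and Tierney \cite{JT} gave two Quillen equivalences between this model structure and the one for complete Segal spaces. Feller \cite{Feller} carried these results over to the 2-Segal spaces of Dyckerhoff--Kapranov \cite{DK} and G\'alvez-Carrillo--Kock--Tonks \cite{GKT}. His \emph{quasi-2-Segal sets} have fillers of the horns $\Lambda^{i,j}[n]$ obtained by omitting two faces which are not cyclically adjacent. He proved that the spaces of fillers are contractible, that quasi-2-Segal sets are the fibrant objects of a Cisinski model structure, and that the Joyal--Tierney adjunctions are Quillen equivalences with a model structure for complete 2-Segal spaces \cite[Cor.~5.6, Thm.~6.6, Thm.~7.2]{Feller}.

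For which filling conditions is such a theorem true? By a \emph{generalized horn} we mean any union of codimension one faces of a simplex, including the whole boundary. Given a set $H$ of generalized horns, write $\Fill(H)$ for the class of simplicial sets in which they all have fillers. On the positive side, Campbell and Lanari \cite{CL} treated the case of inner horns together with all boundaries above a given dimension. On the negative side, Feller ruled out the $d$-Segal conditions for $d>2$ by exhibiting a 3-Segal set which is never fibrant \cite[App.~A.2]{Feller}. Many candidates remain, because $H$ need not treat different dimensions alike. One could, for instance, impose the 2-Segal conditions in low dimensions and only higher Segal conditions from then on.

We show that the answer is a list with five parameters.

\medskip
\noindent\textbf{Definition \ref{def:type}.} A \emph{type} is a tuple $\bt=(c,\ell,r,e,s)$, with $c,\ell,r,e\in\{3,4,\ldots,\infty\}$ and $s\in\{2,3,\ldots,\infty\}$, such that
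\[
e\leq\min(\ell,r),\qquad \max(\ell,r)\leq c,\qquad s\leq\min(c,\ell+1,r+1).
\]
Let $\Q(\bt)$ be the class of quasi-2-Segal sets with fillers of $\partial\Delta[n]$ for $n\geq c-1$, of $\Lambda^0[n]$ for $n\geq\ell$, of $\Lambda^n[n]$ for $n\geq r$, of $\Lambda^{0,n}[n]$ for $n\geq e+1$, and of all inner horns $\Lambda^i[n]$ for $n\geq s$.

\medskip
\noindent\textbf{Main Theorem} (Theorems \ref{thm:model}, \ref{thm:quillen} and \ref{thm:classification})\textbf{.} \emph{Let $H$ be a set of generalized horns, each containing the spine of its simplex. Then $\Fill(H)$ is the class of fibrant objects of a Cisinski model structure if and only if $\Fill(H)=\Q(\bt)$ for some type $\bt$, which is then unique.}

\emph{For every type, this model structure is cartesian. The Joyal--Tierney adjunctions are Quillen equivalences with a model structure for the complete 2-Segal spaces $Z$ such that $Z_n\to Z(\partial\Delta[n])$ is a weak equivalence for $n\geq c-1$ and the maps}
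\[
Z_2\to Z(\Lambda^0[2]),\quad Z_2\to Z(\Lambda^2[2]),\quad Z_3\to Z(\Lambda^{0,3}[3]),\quad Z_2\to Z(\Lambda^1[2])
\]
\emph{are respectively $(\ell-4)$-, $(r-4)$-, $(e-4)$- and $(s-4)$-truncated.}

\medskip

Feller's theorem is the existence statement for the type $(\infty,\infty,\infty,\infty,\infty)$. Changing the last entry to $2$ gives the theorems of Joyal and Joyal--Tierney, and the types $(c,c,c,c,2)$ give those of Campbell--Lanari. Taking $s=3$ gives a theory in which a composite need not exist but is essentially unique when it does, as in a partial monoid.

The main point, however, is the converse. It makes no assumption that the members of $H$ are weak equivalences, that the model structure is cartesian, or that $H$ is related to any Segal condition. It shows that Feller's model structure is the least localized one defined by generalized horns containing their spines. The proof uses the fact that fibrant objects are closed under forming loop objects. We apply this to certain relative Eilenberg--Mac\,Lane complexes, each of which fails only a short list of horn conditions. The non-fibrancy of a single simplicial set then forces $H$ to contain horns of a prescribed shape in every dimension.

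If we ask for Feller's contractibility property as well, then the hypothesis on spines can be removed.

\medskip
\noindent\textbf{Theorem \ref{thm:contractible}.} \emph{Let $H$ be any set of generalized horns. Suppose that $\Fill(H)$ is the class of fibrant objects of a Cisinski model structure, and that $X^{\Delta[n]}\to X^{\Lambda}$ is a trivial fibration for all $X$ in $\Fill(H)$ and all $\Lambda\subseteq\Delta[n]$ in $H$. Then $\Fill(H)$ is some $\Q(\bt)$ or is the class of $m$-truncated Kan complexes for some $-2\leq m\leq\infty$. All of these classes occur.}

\medskip

One might now expect the 2-Segal condition to be forced with no hypothesis at all. This is false. Adding one horn to the 3-Segal horns removes the obstruction found by Feller.

\medskip
\noindent\textbf{Theorem \ref{thm:three}.} \emph{The simplicial sets with fillers of all 3-Segal horns and of $\Lambda^{0,3}[3]$ are the fibrant objects of a Cisinski model structure, and they are not all quasi-2-Segal. The Joyal--Tierney adjunctions are Quillen equivalences with a model structure for the 3-Segal spaces $Z$ such that $s_0\colon Z_0\to Z_1$ is a weak equivalence.}

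\subsection{Organization}

Section \ref{sec:background} fixes notation and states the results we quote. Section \ref{sec:operations} develops the combinatorics of generalized horns, which we use in Section \ref{sec:model} to build the model structures and Quillen equivalences. We introduce the test objects in Section \ref{sec:test} and prove the classification in Section \ref{sec:classification}. Section \ref{sec:contractible} treats contractible spaces of fillers, and Section \ref{sec:three} gives the 3-Segal example. Appendix \ref{sec:remarks} records what we leave open.

\section{Background}\label{sec:background}

\subsection{Generalized horns as words}

A \emph{word} is a nonempty string $w=w_0\cdots w_n$ of zeros and ones. We put
\[
S(w)=\{i\mid w_i=1\},\qquad \Delta(w)=\Delta[n],\qquad \Lambda(w)=\bigcup_{i\in S(w)}d_i\Delta[n],
\]
and we identify $w$ with the inclusion $\Lambda(w)\into\Delta(w)$. The face spanned by $A\subseteq[n]$ is absent from $\Lambda(w)$ exactly when $S(w)\subseteq A$. Thus $1^{n+1}$ is the boundary inclusion and $1^i01^{n-i}$ is the horn $\Lambda^i[n]$. A simplicial set $X$ \emph{fills} an inclusion $K\into L$ if every map $K\to X$ extends to $L$, and otherwise it \emph{fails} that inclusion.

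The letters $u,v$ denote strings which may be empty, and each of $\alpha,\beta$ denotes either $0$ or the empty string. Comparing faces shows that, for $uv$ nonempty,
\begin{equation}\label{eq:factor}
u0v\text{ is a pushout of }uv\text{ followed by }u1v.
\end{equation}
Reversing the order of simplices reverses words. This is the symmetry we refer to in proofs.

A word \emph{contains} another if it has it as a subsequence, not necessarily consecutive. A set of words is \emph{upward closed} if it includes every word containing one of its members. A word is \emph{broken} if it contains $0101$ or $1010$. The broken words are Feller's generalized 2-Segal horns, and a simplicial set is quasi-2-Segal if and only if it fills all of them \cite[Prop.~3.15]{Feller}.

We call $w$ \emph{spinal} if $\Lambda(w)$ contains the spine of $\Delta(w)$, that is, all vertices and all edges $i\to i+1$. This happens exactly when $w$ contains $101$ or $111$. If $K\subseteq\Delta[n]$ contains the spine, then any map from $K$ to the nerve of a preorder extends uniquely to $\Delta[n]$.

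\subsection{Cisinski model structures}\label{sub:cisinski}

A \emph{Cisinski model structure} on simplicial sets is a cofibrantly generated one whose cofibrations are the monomorphisms. Let $J$ be the nerve of the groupoid with two uniquely isomorphic objects $x$ and $y$. We write $\pp$ for the pushout-product and $X^Y$ for the internal mapping object.

In any Cisinski model structure, $J\times Y\to Y$ is a trivial fibration, so $J\times Y$ is a cylinder for $Y$. Weak equivalences are therefore detected by $J$-homotopy classes of maps into fibrant objects. By 2-out-of-3, trivial cofibrations are stable under pushout-product with $\partial J\into J$, so $X^J\to X\times X$ is a fibration when $X$ is fibrant. If $X^Y$ is fibrant for all $Y$ and all fibrant $X$, then each functor $-\times Y$ preserves weak equivalences, and so the model structure is cartesian.

\begin{thm}[Cisinski \cite{Cisinski}; see {\cite[\S2]{Ara}}]\label{thm:cisinski}
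For a set $S$ of monomorphisms, there is a Cisinski model structure $\mathcal M(S)$ with the smallest class of weak equivalences containing $S$. Its fibrant objects, and the fibrations between them, are characterized by the right lifting property against the maps $(\{x\}\into J)\pp g$ for $g$ a monomorphism and $f\pp(\partial J\into J)^{\pp k}$ for $f\in S$ and $k\geq0$.
\end{thm}

\subsection{Iso-horns}

Let $j(u,v)$ be the inclusion into the join $\Delta(u)\star J\star\Delta(v)$ of those simplices which miss $y$ or miss some vertex marked $1$ in $u$ or $v$. The maps $j(1^a,1^b)$ for $a,b\geq0$ are Feller's \emph{iso-horn inclusions}. The case $a=b=0$ is $\{x\}\into J$.

\begin{thm}[Feller \cite{Feller:minimal}]\label{thm:isohorn}
The iso-horn inclusions generate the same saturated class as the maps $(\{x\}\into J)\pp g$ for $g$ a monomorphism.
\end{thm}

The next lemma uses the filtration from \cite[Lem.~7.7]{Feller}.

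\begin{lem}\label{lem:filtration}
The map $j(u,v)$ is a countable composite of pushouts of the words $u01^{2k-1}0v$ for $k\geq1$. The inclusion $\Delta[1]\into J$ of the edge $xy$ is a countable composite of pushouts of the words $01^{2k}0$ for $k\geq1$, which attach the simplices $(xy)^{k+1}$.
\end{lem}

\begin{proof}
The non-degenerate simplices of $J$ are the alternating strings in $x$ and $y$. For the first claim, attach $\Delta(u)\star x(yx)^k\star\Delta(v)$ for $k=1,2,\ldots$ in turn. Deleting an interior letter of $x(yx)^k$ gives a degeneracy of $x(yx)^{k-1}$. The four faces which keep all interior letters are the four alternating strings with exactly $k$ letters $y$. So the faces not yet present are those containing all the ones of $u01^{2k-1}0v$, and they are distinct and non-degenerate. The second claim is proved in the same way, counting occurrences of $yx$.
\end{proof}

\subsection{Simplicial spaces}\label{sub:spaces}

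All simplicial spaces $Z$ below are Reedy fibrant unless we say otherwise. Let $p_1^*$ be the functor which regards a simplicial set as a levelwise discrete simplicial space, and put $Z(K)=\Map(p_1^*K,Z)$. A monomorphism $K\into L$ induces a Kan fibration $Z(L)\to Z(K)$, and $Z$ is \emph{local} for it if this fibration is trivial. We write $\W_Z$ for the class of monomorphisms for which $Z$ is local, and $Z[w]$ for the fibration induced by a word $w$. A map is \emph{$t$-truncated} if its homotopy fibers are. So $t=-2$ means a weak equivalence, and $t=\infty$ is no condition.

The Joyal--Tierney adjunctions \cite{JT} are $p_1^*\dashv i_1^*$ and $t_!\dashv t^!$. Here $i_1^*Z$ is the simplicial set of vertices of the spaces $Z_n$, and $(t^!X)(K)$ has as $m$-simplices the maps $K\times E[m]\to X$, where $E[m]$ is the nerve of the contractible groupoid on $[m]$. In any Cisinski model structure, $K\times E[\bullet]$ is a cosimplicial resolution of $K$. Hence $t^!X$ is Reedy fibrant for fibrant $X$, and a monomorphism is a weak equivalence exactly when all these $t^!X$ are local for it \cite[Ch.~16--17]{Hirschhorn}.

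\begin{thm}[Ara {\cite[4.1, Thm.~4.11]{Ara}}]\label{thm:ara}
Both Joyal--Tierney adjunctions are Quillen equivalences between $\mathcal M(S)$ and the localization of the Reedy model structure at $p_1^*S$ and the maps $p_1^*(\{x\}\times Y\into J\times Y)$ for all simplicial sets $Y$.
\end{thm}

By Theorem \ref{thm:isohorn} and 2-out-of-3, the fibrant objects of this localization are the $Z$ which are local for $S$ and for the iso-horn inclusions. As in \cite[Def.~7.1]{Feller}, a 2-Segal space is \emph{complete} if it is local for $\{x\}\into J$.

We use the cubical form of the higher Segal conditions, due to Walde \cite{Walde} and Hackney--Lynd \cite{HL}; see \cite[\S2]{Hackney}. Call a subset of $[n]$ \emph{gapped} if no two of its elements are consecutive. Then $Z$ is \emph{2-Segal} if it is local for all $w$ such that $S(w)$ is gapped, has size two, and is not $\{0,n\}$. It is \emph{3-Segal} if it is local for all $w$ such that $S(w)$ is gapped and either has size three, or has size two and contains neither $0$ nor $n$. In each case, locality says that the cube $R\mapsto Z_{[n]\smallsetminus R}$, indexed by $R\subseteq S(w)$, is homotopy cartesian.

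\section{Operations on generalized horns}\label{sec:operations}

In this section we describe how generalized horns behave under inserting letters and under pushout-products, and we interpret some of them as truncation conditions.

\subsection{Inserting letters}

Call a class of monomorphisms \emph{closed} if it is saturated and satisfies 2-out-of-3 among monomorphisms. The trivial cofibrations of a Cisinski model structure form a closed class, and so does each $\W_Z$. An \emph{extension} of a word is the result of inserting one letter. The following is a form of a familiar cancellation argument; compare \cite[Lem.~3.5]{JT}, \cite[\S3]{Feller} and the Wiggle Lemma of \cite{Hackney}.

\begin{lem}\label{lem:insert}
Let $\W$ be a closed class and $w$ a word.
\begin{enumerate}[label=(\alph*)]
\item If $u00v\in\W$, then $u0v\in\W$.
\item If $w$ and one extension of $w$ lie in $\W$, then all extensions of $w$ do.
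\item Let $m$ be at least the length of $w$. If $\W$ includes all words of length $m$ containing $w$, and one word of length $m+1$ containing $w$, then it includes all words of length $m+1$ containing $w$.
\item If $w\in\W$ and $\W$ includes a word containing $w$ of every greater length, then it includes all words containing $w$.
\end{enumerate}
\end{lem}

\begin{proof}
For (a), merging the two zeros exhibits $u0v$ as a retract of $u00v$.

For (b), write $w=uv$. By \eqref{eq:factor}, we have $u0v\in\W$ if and only if $u1v\in\W$. Moreover, inserting a copy of $w_i$ just before position $i$ or just after it gives the same word. These two moves connect all extensions of $w$.

For (c), take a word of length $m+1$ and mark a copy of $w$ in it. Delete an unmarked letter and append an unmarked $1$. The old and new words are extensions of the same word of length $m$ containing $w$, so by (b) either both or neither lie in $\W$. Doing this to each of the original unmarked letters always leads to $w1\cdots1$. This proves (c), and (d) follows by induction.
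\end{proof}

\begin{cor}\label{cor:segal}
A simplicial space is 2-Segal if and only if it is local for all broken words. It is 3-Segal if and only if it is local for all words containing $01010$ or $10101$.
\end{cor}

\begin{proof}
The defining words are among those listed. They include the relevant two patterns and all words obtained from these by repeating a zero, so Lemma \ref{lem:insert}(d) applies.
\end{proof}

\subsection{Pushout-products}

The next result extends the shuffle arguments known for inner horns \cite{Joyal:theory} and the corresponding statement for 2-Segal horns \cite[Cor.~5.7]{Feller}.

\begin{prop}\label{prop:product}
Let $w$ be a word containing $1$. Then $w\pp(\partial\Delta[m]\into\Delta[m])$ is a finite composite of pushouts of words containing $w$.
\end{prop}

\begin{proof}
Let $\Delta(w)=\Delta[n]$ and fix $i_0\in S(w)$. Call the sets $\{i\}\times[m]$ rows and the sets $[n]\times\{j\}$ columns. The non-degenerate simplices of $\Delta[n]\times\Delta[m]$ are the chains in $[n]\times[m]$. A chain is absent from the domain exactly when it meets every column and every row indexed by $S(w)$. A maximal chain $\gamma$ is determined by the rows $\gamma_1\leq\cdots\leq\gamma_m$, where $\gamma$ passes from column $j-1$ to column $j$ in row $\gamma_j$. We attach the maximal chains in an order for which $\sum_j|\gamma_j-i_0|$ is non-increasing.

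Let $C$ be an absent chain. Let $a_j$ be its last row in column $j-1$ and $b_j$ its first row in column $j$. The maximal chains containing $C$ are those with $a_j\leq\gamma_j\leq b_j$ for all $j$. Since $C$ meets row $i_0$, we never have $a_j<i_0<b_j$. So $C$ first appears in the unique $\gamma$ for which each $\gamma_j$ is the point of $[a_j,b_j]$ farthest from $i_0$. In other words, an absent chain $C\subseteq\gamma$ first appears in $\gamma$ exactly when it contains $(\gamma_j,j-1)$ whenever $\gamma_j\leq i_0$ and contains $(\gamma_j,j)$ whenever $\gamma_j\geq i_0$.

Mark these points of $\gamma$ with $1$. Also mark with $1$ any point which is the only point of $\gamma$ in a row indexed by $S(w)$. Mark the remaining points with $0$, and call the resulting word $w'$. The points marked $1$ meet every column and every row indexed by $S(w)$. Hence the faces of $\gamma$ not yet present are precisely those containing all of these points, and $\gamma$ is attached by a pushout of $w'$.

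If $\gamma$ has one point in row $i$, that row contributes $w_i$ to $w'$. If it has $k\geq2$ points, the row contributes $1^{k-1}0$, $1^k$ or $01^{k-1}$ according as $i<i_0$, $i=i_0$ or $i>i_0$. In every case the contribution contains $w_i$, so $w'$ contains $w$.
\end{proof}

\subsection{Truncation conditions}

\begin{lem}\label{lem:truncation}
Suppose $Z$ is local for $u0v$, where $uv$ is nonempty, and let $t\geq-2$. Then $Z[u1v]$ is $t$-truncated if and only if $Z[uv]$ is $(t+1)$-truncated.
\end{lem}

\begin{proof}
Let $i$ be the position of the inserted letter. By \eqref{eq:factor}, the trivial fibration $Z[u0v]$ factors as
\[
Z_n\xrightarrow{\ g\ }Z(\Lambda(u1v))\xrightarrow{\ q\ }Z(\Lambda(u0v)),
\]
where $g=Z[u1v]$ and $q$ is a pullback of $Z[uv]$. For a vertex $z$ of $Z_n$, the fiber $F$ of $q$ through $g(z)$ is the fiber of $Z[uv]$ through $d_iz$. Since $qg$ has contractible fibers, the homotopy fiber of $g$ over $\xi\in F$ is the space of paths in $F$ from $d_iz$ to $\xi$. Both $qg$ and $d_i$ are surjective. So the homotopy fibers of $g$ are exactly the spaces of paths between two points in a common fiber of $Z[uv]$, and the claim follows.
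\end{proof}

\begin{cor}\label{cor:truncation}
Suppose $Z$ is local for all broken words of length at most $m$. The following hold for words of length at most $m$.
\begin{enumerate}[label=(\alph*)]
\item For $a,b\geq1$, the space $Z$ is local for $1^a01^b$ if and only if $Z[101]$ is $(a+b-4)$-truncated.
\item For $j\geq2$ and $\alpha\beta$ nonempty, $Z$ is local for $\alpha1^j\beta$ if and only if $Z[\alpha11\beta]$ is $(j-4)$-truncated.
\end{enumerate}
\end{cor}

\begin{proof}
In (a), if $a\geq2$ then changing the first letter to $0$ gives a broken word, and if $b\geq2$ we may use the last letter. In (b), if $j\geq3$ then changing the second $1$ to $0$ gives a broken word. Now apply Lemma \ref{lem:truncation} repeatedly, deleting a $1$ each time.
\end{proof}

\section{The model structures}\label{sec:model}

We now prove the existence half of the main theorem.

\begin{defn}\label{def:type}
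A \emph{type} is a tuple $\bt=(c,\ell,r,e,s)$, with $c,\ell,r,e\in\{3,4,\ldots,\infty\}$ and $s\in\{2,3,\ldots,\infty\}$, satisfying
\begin{equation}\label{eq:type}
e\leq\min(\ell,r),\qquad \max(\ell,r)\leq c,\qquad s\leq\min(c,\ell+1,r+1).
\end{equation}
Let $U(\bt)$ consist of the broken words together with the following words, where $a,b,p,q\geq1$:
\begin{equation}\label{eq:list}
\begin{gathered}
1^j\ \ (j\geq c),\qquad 0^p1^j\ \ (j\geq\ell),\qquad 1^j0^q\ \ (j\geq r),\\
0^p1^j0^q\ \ (j\geq e),\qquad 1^a0^p1^b\ \ (a+b\geq s).
\end{gathered}
\end{equation}
Let $\Q(\bt)$ be the class of quasi-2-Segal sets which fill the words \eqref{eq:list} with $p=q=1$.
\end{defn}

This agrees with the description in the introduction. Every spinal word which is not broken has one of the five shapes in \eqref{eq:list}, with $j\geq3$.

\begin{lem}\label{lem:type}
The inequalities \eqref{eq:type} are equivalent to $U(\bt)$ being upward closed. For every type we have $\Q(\bt)=\Fill(U(\bt))$.
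\end{lem}

\begin{proof}
An extension of a word in \eqref{eq:list} is broken or has the same shape, with the following exceptions. The word $1^j$ extends to $01^j$, to $1^j0$, and to $1^a01^b$ with $a+b=j$. The word $0^p1^j$ extends to $0^p1^j0$ and $10^p1^j$, and symmetrically for $1^j0^q$. These exceptions give exactly \eqref{eq:type}.

If $u00v$ is in \eqref{eq:list}, then so are $u0v$ and $u01v$. By \eqref{eq:factor} and induction on the number of zeros, every object of $\Q(\bt)$ fills all the words \eqref{eq:list}.
\end{proof}

\begin{thm}\label{thm:model}
For every type $\bt$, the model structure $\mathcal M(U(\bt))$ is cartesian and has $\Q(\bt)$ as its class of fibrant objects. A map between fibrant objects is a fibration if and only if it has the right lifting property against $U(\bt)$ and $\{x\}\into J$. For $X\in\Q(\bt)$ and $w\in U(\bt)$, the map $X^{\Delta(w)}\to X^{\Lambda(w)}$ is a trivial fibration.
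\end{thm}

\begin{proof}
By Proposition \ref{prop:product} and Lemma \ref{lem:type}, the saturated class generated by $U(\bt)$ is stable under pushout-product with monomorphisms. This gives the last claim, and it shows that $X^Y\in\Q(\bt)$ whenever $X\in\Q(\bt)$.

For $a+b\geq1$, the words $1^a01^{2k-1}01^b$ are broken. By Lemma \ref{lem:filtration} and Theorem \ref{thm:isohorn}, the maps listed in Theorem \ref{thm:cisinski} therefore generate the same saturated class as $U(\bt)$ and $\{x\}\into J$. Every simplicial set fills $\{x\}\into J$, so the descriptions of the fibrant objects and fibrations follow. The model structure is cartesian by Subsection \ref{sub:cisinski}.
\end{proof}

\begin{thm}\label{thm:quillen}
Both Joyal--Tierney adjunctions are Quillen equivalences between $\mathcal M(U(\bt))$ and a localization of the Reedy model structure. Its fibrant objects are the complete 2-Segal spaces $Z$ which are local for $1^j$ for all $j\geq c$ and for which
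\[
Z[011],\qquad Z[110],\qquad Z[0110],\qquad Z[101]
\]
are respectively $(\ell-4)$-, $(r-4)$-, $(e-4)$- and $(s-4)$-truncated.
\end{thm}

\begin{proof}
By Theorem \ref{thm:ara}, we must identify the $Z$ which are local for $U(\bt)$ and the iso-horns. Locality for the broken words is the 2-Segal condition, by Corollary \ref{cor:segal}. Given this, Lemma \ref{lem:filtration} shows that the only remaining iso-horn condition is completeness. As in Lemma \ref{lem:type}, it suffices to consider the words \eqref{eq:list} with $p=q=1$. Corollary \ref{cor:truncation} translates the last four families into the stated truncation conditions.
\end{proof}

\section{Test objects}\label{sec:test}

In this section we construct simplicial sets which fail very few horn conditions. All cochains are normalized and have coefficients in $\mathbb F_2$.

\begin{defn}
Let $u$ be a word of the form $\alpha1\beta$ or $101\beta$. Let $F\subseteq\Delta(u)$ be the vertex or edge spanned by $S(u)$. For a map $\sigma\colon L\to\Delta(u)$, put
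\[
C^*(L,\sigma)=C^*(\sigma^{-1}F,\sigma^{-1}\partial F).
\]
For $d\geq1$, the \emph{test object} $T(u,d)$ is the simplicial set whose $n$-simplices are the pairs $(\sigma,z)$, where $\sigma\colon\Delta[n]\to\Delta(u)$ and $z$ is a $d$-cocycle in $C^*(\Delta[n],\sigma)$.
\end{defn}

A cocycle is the same as a compatible family of cocycles on simplices. So for any $L$, a map $L\to T(u,d)$ is a map $\sigma\colon L\to\Delta(u)$ together with a $d$-cocycle in $C^*(L,\sigma)$. For example, $T(1,d)$ is the Eilenberg--Mac\,Lane complex $K(\mathbb F_2,d)$.

\begin{lem}\label{lem:failures}
Let $d\geq1$. In the following lists, we require $q=0$ if $\beta$ is empty.
\begin{enumerate}[label=(\alph*)]
\item The spinal words failed by $T(\alpha1\beta,d)$ are the words $0^p1^{d+2}0^q$ with $p,q\geq0$, where $p=0$ if $\alpha$ is empty.
\item The spinal words failed by $T(101\beta,d)$ are the spinal words among
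\[
1^a0^p1^b0^q\ \ (a,b\geq1,\ a+b=d+2,\ p\geq0),\qquad
1^{d+1}0^p\ \ (p\geq1),\qquad 0^p1^{d+1}0^q\ \ (p\geq1).
\]
\end{enumerate}
\end{lem}

\begin{proof}
Let $w$ be spinal and consider $(\sigma,z)\colon\Lambda(w)\to T(u,d)$. The map $\sigma$ extends uniquely to $\Delta(w)$, giving a short exact sequence
\[
0\to D^*\to C^*(\Delta(w),\sigma)\to C^*(\Lambda(w),\sigma)\to0.
\]
The cocycle $z$ extends if and only if its image in $H^{d+1}(D)$ under the connecting map is zero.

The complex $D^*$ has a basis indexed by the sets of vertices $A\supseteq S(w)$ with $\sigma(A)=S(u)$. For $i\in S(u)$, call the interval $\sigma^{-1}(i)$ a \emph{block}, and let $w^{(i)}$ be the restriction of $w$ to it. Then $D^*=0$ unless the blocks are nonempty and together contain $S(w)$. In that case $D^*$ is the tensor product of the complexes $C^*(\Delta(w^{(i)}),\Lambda(w^{(i)}))$, shifted up by $|S(u)|-1$.

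Such a factor is acyclic if $w^{(i)}$ has both letters, since then $\Lambda(w^{(i)})$ is a cone. Its cohomology is one-dimensional, in degree $k-1$, if $w^{(i)}=1^k$. It is one-dimensional, in degree $0$, if $w^{(i)}$ consists of zeros. So $H^{d+1}(D)\neq0$ exactly when every block is nonempty and constant, every $1$ of $w$ lies in a block, and
\[
|S(w)|=d+2-(\text{number of blocks of zeros}).
\]
When this holds, the cohomology of $C^*(\Delta(w),\sigma)$ is concentrated in degree $|S(u)|-1<d+1$. The connecting map is then onto, so some $z$ does not extend.

For $u=\alpha1\beta$ there is one block, which is an initial segment if $\alpha$ is empty and a final segment if $\beta$ is empty. For $u=101\beta$ there are two blocks. The first is an initial segment, and the second is a final segment if $\beta$ is empty. This gives the two lists.
\end{proof}

As a first application, different types give different classes.

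\begin{prop}\label{prop:distinct}
If $w$ is spinal and $w\notin U(\bt)$, then some object of $\Q(\bt)$ fails $w$. Hence $\Q(\bt)$ determines $\bt$.
\end{prop}

\begin{proof}
Suppose first that $w=0^p1^j0^q$ with $p,q\geq0$. Let $\alpha$ be $0$ exactly when $p>0$, and let $\beta$ be $0$ exactly when $q>0$. Then $T(\alpha1\beta,j-2)$ fails $w$. It fails no word of $U(\bt)$, by Lemma \ref{lem:failures}(a) and the first two inequalities in \eqref{eq:type}.

Otherwise $w=1^a0^p1^b$ with $a,b,p\geq1$ and $j=a+b<s$. If $j\geq3$, then $T(101,j-2)$ fails $w$. It fails no word of $U(\bt)$, by Lemma \ref{lem:failures}(b) and the inequality $j<\min(s,c,\ell+1,r+1)$. If $j=2$, we use $\Lambda^1[2]$. A map from a spinal horn to $\Lambda^1[2]$ extends to a simplex of $\Delta[2]$, and this simplex leaves $\Lambda^1[2]$ only if the horn omits the edge from its first vertex to its last. So the spinal words failed by $\Lambda^1[2]$ are exactly the words $10^p1$.
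\end{proof}

The reason that test objects constrain model structures is that each is a retract of a fiberwise loop object of the next.

\begin{lem}\label{lem:loops}
Consider a Cisinski model structure in which $\Delta(u)$ is fibrant.
\begin{enumerate}[label=(\alph*)]
\item If $T(u,d)$ is not fibrant, then neither is $T(u,d+1)$.
\item If $u=101\beta$ is a weak equivalence, then $T(u,1)$ is not fibrant.
\end{enumerate}
\end{lem}

\begin{proof}
We first note that any map $L\times J\to\Delta(u)$ factors through $L$, as one sees on vertices.

For (a), suppose $X=T(u,d+1)$ is fibrant. Let $P$ be the pullback of the fibration $X^J\to X\times X$ along the map $\Delta(u)\to X\times X$ given by the zero cocycle in each factor. Then $P$ is fibrant. A map $L\to P$ consists of a map $\sigma\colon L\to\Delta(u)$ and a $(d+1)$-cocycle on the product of pairs
\[
(\sigma^{-1}F,\sigma^{-1}\partial F)\times(J,\partial J).
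\]
Let $\theta$ be the $1$-cocycle on $(J,\partial J)$ with value $1$ on both non-degenerate edges. The cross product with $\theta$, formed using the Alexander--Whitney map, is natural in $L$ and defines a map $T(u,d)\to P$. The slant product with the edge $xy$, formed using the shuffle map, defines a map $P\to T(u,d)$. On normalized chains, the shuffle map followed by the Alexander--Whitney map is the identity. So $T(u,d)$ is a retract of $P$, and is fibrant.

For (b), let $z$ be the cocycle with value $1$ on the edge $F$. The maps $(\id,0)$ and $(\id,z)$ from $\Delta(u)$ to $T(u,1)$ agree on $\Lambda(u)$, which omits $F$. If $T(u,1)$ were fibrant, they would be $J$-homotopic. Restricting the homotopy would give a $1$-cocycle on the square $F\times\Delta[1]$ which is nonzero on exactly one of the four sides. This is impossible.
\end{proof}

\section{The classification}\label{sec:classification}

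The goal of this section is to prove the converse half of the main theorem. The first step applies to all subcomplexes containing the spine. Its second part uses the simplicial set from \cite[App.~A.2]{Feller}.

\begin{lem}\label{lem:start}
Let $H$ be a set of inclusions $K\subseteq\Delta[n]$ in which each $K$ contains the spine. Suppose that $\Fill(H)$ is the class of fibrant objects of a Cisinski model structure. Then every simplex $\Delta[m]$ is fibrant, and the following hold.
\begin{enumerate}[label=(\alph*)]
\item Every member of $H$ is a trivial cofibration.
\item Some member of $H$ omits an edge $0\to k$ with $k\geq2$.
\end{enumerate}
\end{lem}

\begin{proof}
Simplices are fibrant because they are nerves of posets. For (a), factor $K\into\Delta[n]$ as a trivial cofibration $i\colon K\to R$ followed by a fibration $R\to\Delta[n]$. Then $R$ is fibrant, so $i$ extends to a map $\Delta[n]\to R$. The composite $\Delta[n]\to R\to\Delta[n]$ fixes the vertices and is therefore the identity. Thus $K\into\Delta[n]$ is a retract of $i$.

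For (b), consider the iso-horn inclusion $V\into\{a\}\star J$, where $V$ is the union of $J$ and the edge $ax$. It is a trivial cofibration, by Theorem \ref{thm:isohorn}. It has no retraction because $V$ has no edge $ay$. So $V$ is not fibrant, and some map $K\to V$ with $K\subseteq\Delta[n]$ in $H$ has no extension. Since $\{a\}\star J$ is the nerve of a preorder, this map does extend to a simplex of $\{a\}\star J$. That simplex is not in $V$, so it sends $0$ to $a$ and some vertex $k$ to $y$. The edge $0\to k$ is then not in $K$, and $k\geq2$ because $K$ contains the spine.
\end{proof}

For the rest of the section, let $H$ be a set of spinal words such that $\Fill(H)$ is the class of fibrant objects of a Cisinski model structure. Let $\W$ be its class of trivial cofibrations. We repeatedly use two facts. An object which fails a word of $\W$ is not fibrant. Conversely, an object which is not fibrant fails a word of $H$, and that word lies in $\W$ by Lemma \ref{lem:start}(a).

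\begin{lem}\label{lem:onerun}
If $j\geq3$ and $\alpha1^j\beta\in\W$, then every word containing $\alpha1^j\beta$ is in $\W$.
\end{lem}

\begin{proof}
We use induction on the length of $\alpha\beta$. The object $T(\alpha1\beta,j-2)$ fails $\alpha1^j\beta$, so it is not fibrant. By Lemma \ref{lem:loops}(a), neither is $T(\alpha1\beta,k-2)$ for any $k\geq j$. Lemmas \ref{lem:failures}(a) and \ref{lem:insert}(a) then give a word $\alpha'1^k\beta'\in\W$, where $\alpha'$ is $\alpha$ or empty and $\beta'$ is $\beta$ or empty. If this word is not $\alpha1^k\beta$, the inductive hypothesis applies to it. In either case $\alpha1^k\beta\in\W$ for all $k\geq j$, and we conclude by Lemma \ref{lem:insert}(d).
\end{proof}

\begin{lem}\label{lem:tworuns}
If $T(101\beta,d)$ is not fibrant, then $\W$ includes $1^a01^b$ or $1^a01^b\beta$ for some $a,b\geq1$ with $a+b=d+2$.
\end{lem}

\begin{proof}
Some spinal word from Lemma \ref{lem:failures}(b) lies in $\W$. Shortening its runs of zeros by Lemma \ref{lem:insert}(a), we obtain in $\W$ one of
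\[
1^a01^b\beta',\qquad 1^{d+2}\beta',\qquad 1^{d+1}0,\qquad 01^{d+1}\beta',
\]
where $\beta'$ is $\beta$ or empty. In the first case we are done. In the other cases the word has at least three ones, because it is spinal. Lemma \ref{lem:onerun} then shows that $\W$ includes $1^{d+1}01\beta'$, $1^{d+1}01$ or $101^{d+1}\beta'$ respectively.
\end{proof}

We can now show that the 2-Segal condition is forced.

\begin{prop}\label{prop:forced}
Every broken word is in $\W$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:start}(b), the set $H$ includes a word $10^p10^q$ with $p\geq1$ and $q\geq0$. Hence $101\beta\in\W$ for some $\beta$. By Lemma \ref{lem:loops}, no $T(101\beta,d)$ is fibrant. Together with Lemma \ref{lem:tworuns}, this shows:
\begin{equation}\label{eq:each}
\text{for each }j\geq2\text{ there are }a,b\geq1\text{ with }a+b=j\text{ and }1^a01^b\in\W\text{ or }1^a01^b0\in\W.
\end{equation}

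Let $m\geq3$ and assume that all broken words of length at most $m$ are in $\W$. This is vacuous for $m=3$. We claim that $\W$ includes a word of length $m+1$ containing $1010$. Apply \eqref{eq:each} with $j=m-1$. If $1^a01^b0\in\W$, the claim holds, so suppose instead that $1^a01^b\in\W$.

This word has length $m$. Apply Corollary \ref{cor:truncation}(a) to $t^!X$ for each fibrant $X$. We find that \emph{every} word $1^{a'}01^{b'}$ with $a',b'\geq1$ and $a'+b'=m-1$ is in $\W$.

Next, $T(101,m-2)$ is not fibrant. For $m=3$ this is Lemma \ref{lem:loops}(b). For $m\geq4$ it follows from Lemma \ref{lem:loops}(a), because $T(101,m-3)$ fails $1^a01^b$. By Lemma \ref{lem:tworuns}, the class $\W$ includes some $1^{a''}01^{b''}$ with $a'',b''\geq1$ and $a''+b''=m$. As $m\geq3$, this word is an extension of one of the words $1^{a'}01^{b'}$ above. Lemma \ref{lem:insert}(b) now gives $1^{a'}01^{b'}0\in\W$, which proves the claim.

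If $m=3$, the word we have found is $1010$ itself. If $m\geq4$, Lemma \ref{lem:insert}(c) shows that all words of length $m+1$ containing $1010$ are in $\W$. The same holds for $0101$ by symmetry, and the induction is complete.
\end{proof}

\begin{thm}\label{thm:classification}
Let $H$ be a set of spinal words. Then $\Fill(H)$ is the class of fibrant objects of a Cisinski model structure if and only if $\Fill(H)=\Q(\bt)$ for some type $\bt$. This type is unique.
\end{thm}

\begin{proof}
Sufficiency is Theorem \ref{thm:model}, and uniqueness is Proposition \ref{prop:distinct}. For necessity, let $U$ be the set of spinal words in $\W$. We have $H\subseteq U$, and fibrant objects fill $U$, so $\Fill(H)=\Fill(U)$.

Let $c,\ell,r,e$ be the least $j\geq3$ such that $U$ includes $1^j$, $01^j$, $1^j0$, $01^j0$ respectively. Let $s$ be the least $a+b$ such that $U$ includes $1^a01^b$ with $a,b\geq1$. In each case we take $\infty$ if there is no such word.

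By Lemma \ref{lem:insert}(a), every word of $U$ which is not broken appears in \eqref{eq:list}. Conversely, $U$ includes the broken words by Proposition \ref{prop:forced}. It includes every word containing a member of the first four families of \eqref{eq:list}, by Lemma \ref{lem:onerun}. Corollary \ref{cor:truncation}(a), applied to each $t^!X$, shows that $U$ includes all $1^a01^b$ with $a+b\geq s$. By Lemma \ref{lem:insert}(d), it then includes every word containing one of these.

So $U$ is upward closed and consists of the broken words and the words \eqref{eq:list}. By Lemma \ref{lem:type}, the tuple $\bt=(c,\ell,r,e,s)$ is a type and $\Fill(H)=\Q(\bt)$.
\end{proof}

\section{Contractible spaces of fillers}\label{sec:contractible}

In this section we allow horns which do not contain their spines, but we require the spaces of fillers to be contractible. The model structure is then cartesian, which gives a more direct way to produce extensions.

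\begin{lem}\label{lem:cartesian}
Let $\W$ be the class of trivial cofibrations of a cartesian Cisinski model structure.
\begin{enumerate}[label=(\alph*)]
\item If $K\subseteq\Delta[n]$ is in $\W$ and $\sigma\colon\Delta[n+1]\to\Delta[n]$ is a codegeneracy, then $\sigma^{-1}K\subseteq\Delta[n+1]$ is in $\W$.
\item The words in $\W$ form an upward closed set.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose $\sigma$ repeats the vertex $k$. The map $[n]\times[1]\to[n+1]$ which sends $(i,\varepsilon)$ to $i$, $k+\varepsilon$ or $i+1$ according as $i<k$, $i=k$ or $i>k$ lies over $[n]$ and has a section over $[n]$. So $\sigma^{-1}K\subseteq\Delta[n+1]$ is a retract of $K\times\Delta[1]\subseteq\Delta[n]\times\Delta[1]$, which proves (a).

For (b), by Lemma \ref{lem:insert}(b) it suffices to find one extension in $\W$ of each word $w\in\W$. If $w=u0v$, then repeating that zero in (a) gives $u00v\in\W$. If $w=1^j$, repeat the last vertex. Then $\Lambda(1^{j-1}01)$ is obtained from $\sigma^{-1}\Lambda(w)$ by attaching the face on the first $j$ vertices along its boundary. This is a pushout of $w$, so $1^{j-1}01\in\W$ by 2-out-of-3.
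\end{proof}

Recall that, for $-2\leq m<\infty$, a Kan complex is $m$-truncated if and only if it fills $\partial\Delta[n]\into\Delta[n]$ for all $n\geq m+2$. These Kan complexes are the fibrant objects of a localization of the Kan--Quillen model structure; see \cite[\S2]{CL}.

\begin{thm}\label{thm:contractible}
Let $H$ be any set of words. Suppose that $\Fill(H)$ is the class of fibrant objects of a Cisinski model structure, and that $X^{\Delta(w)}\to X^{\Lambda(w)}$ is a trivial fibration for all $X\in\Fill(H)$ and $w\in H$. Then $\Fill(H)$ is either $\Q(\bt)$ for a type $\bt$, or the class of $m$-truncated Kan complexes for some $-2\leq m\leq\infty$. Each of these classes arises from such an $H$.
\end{thm}

\begin{proof}
By Theorem \ref{thm:classification}, we may assume that some word of $H$ is not spinal. The hypothesis implies that $X^Y$ is fibrant for fibrant $X$, so the model structure is cartesian. It also implies that each $w\in H$ induces a bijection on $J$-homotopy classes of maps into fibrant objects. So $H$ lies in the class $\W$ of trivial cofibrations.

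A word which is not spinal is contained in some $0^p110^q$ with $p,q\geq1$. By Lemmas \ref{lem:cartesian}(b) and \ref{lem:insert}(a), the class $\W$ includes $0110$ and every word containing it. By Lemma \ref{lem:filtration} it includes $\Delta[1]\into J$, and hence both vertex inclusions of $\Delta[1]$. The pushout-products of these two maps with monomorphisms generate the anodyne extensions, so all fibrant objects are Kan complexes.

Kan complexes fill every word having both letters, and filling $0^p$ is the same as filling $1$. So the fibrant objects are the Kan complexes which fill the words $1^j$ belonging to $\W$. These words are upward closed in $j$ by Lemma \ref{lem:cartesian}(b), which gives the result.

For the last claim, the classes $\Q(\bt)$ are covered by Theorem \ref{thm:model}. For $m$-truncated Kan complexes, take $H$ to consist of the words having both letters and the words $1^j$ with $j\geq m+3$. This set is upward closed, so Proposition \ref{prop:product} applies.
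\end{proof}

For cartesian model structures, the 2-Segal condition is forced even among filling conditions which are not given by generalized horns. The retraction below is adapted from \cite[Prop.~5.1]{Feller}.

\begin{prop}\label{prop:subcomplexes}
Let $H$ be a set of inclusions $K\subseteq\Delta[n]$ in which each $K$ contains the spine. If $\Fill(H)$ is the class of fibrant objects of a cartesian Cisinski model structure, then all of its objects are quasi-2-Segal.
\end{prop}

\begin{proof}
By Lemma \ref{lem:start}, some trivial cofibration $K\subseteq\Delta[n]$ omits an edge $0\to k$ with $k\geq2$. By Lemma \ref{lem:cartesian}(a) we may assume $k<n$. Let $w=1^a010$ with $a\geq1$. Define monotone maps $f\colon[a+2]\to[n]\times[a+2]$ and $g\colon[n]\times[a+2]\to[a+2]$ by
\[
f(t)=\begin{cases}(0,t)&t<a,\\(1,t)&t=a,\\(k,t)&t=a+1,\\(n,t)&t=a+2,\end{cases}
\qquad
g(i,t)=\begin{cases}\min(t,a)&i=0,\\a&0<i<k,\\\max(t,a)&i=k,\\a+2&i>k.\end{cases}
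\]
Then $gf=\id$, and $f$ carries $\Lambda(w)$ into $\Delta[n]\times\Lambda(w)$. A chain whose image under $g$ contains $S(w)$ must include $(0,t)$ for all $t<a$ as well as $(k,a+1)$. Such a chain lies in neither $K\times\Delta(w)$ nor $\Delta[n]\times\Lambda(w)$. Hence $w$ is a retract of $(K\into\Delta[n])\pp w$, and so is a trivial cofibration. By Lemma \ref{lem:insert}(d) and symmetry, all broken words are trivial cofibrations.
\end{proof}

\section{A model structure beyond the 2-Segal condition}\label{sec:three}

In this section we show that Theorem \ref{thm:classification} fails as soon as the horn $0110$ is allowed, and that Theorem \ref{thm:contractible} fails without its contractibility hypothesis.

\begin{defn}
A \emph{3-Segal horn} is a word containing $01010$ or $10101$, and $U_3$ denotes the set of these words. A \emph{3-Segal fibration} is a map with the right lifting property against $U_3$. A \emph{quasi-3-Segal set} is an object of $\Fill(U_3)$, and it is \emph{reversible} if it also fills $0110$.
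\end{defn}

Write $\tau_1$ for the fundamental category. We use two standard facts.
\begin{enumerate}[label=(\roman*)]
\item An inner fibration between quasi-categories solves every lifting problem for $\Lambda^0[n]\into\Delta[n]$, with $n\geq2$, in which the edge $0\to1$ is sent to an invertible edge \cite[Thm.~2.2]{Joyal:published}.
\item A left fibration $C\to D$ is a Kan fibration if $\tau_1D$ is a groupoid \cite[Lem.~2.1.1.4, Prop.~2.1.3.1]{HTT}. A left fibration with contractible fibers is a trivial fibration \cite[Lem.~2.1.3.4]{HTT}.
\end{enumerate}

\subsection{Intervals}

For an edge $f$ of $X$, let $I_f$ be the simplicial set whose $n$-simplices are the $(n+2)$-simplices of $X$ having $f$ as the edge from the first vertex to the last. It has vertices $\bot=s_0f$ and $\top=s_1f$. For $w$ containing $1$, filling $w$ in the intervals $I_f$ is the same as filling $0w0$ in $X$. So the intervals of a quasi-3-Segal set are quasi-categories, and a 3-Segal fibration induces inner fibrations on intervals.

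The degeneracy $s_0$ of $X$ gives a retraction
\[
\kappa\colon\Delta[0]\star I_f\to I_f,
\]
natural in $(X,f)$. It sends the cone point to $\bot$ and the edge $\Delta[0]\star\{\bot\}$ to a degenerate edge.

\begin{lem}\label{lem:interval}
A quasi-3-Segal set is reversible if and only if every interval $I_f$ has an edge $\top\to\bot$. In that case every edge $\bot\to\top$ is invertible.
\end{lem}

\begin{proof}
The map $\kappa$ gives a cone from $\bot$ over the identity functor of $\tau_1I_f$ whose component at $\bot$ is the identity. So $\bot$ is initial in $\tau_1I_f$, and dually $\top$ is terminal. Reversibility says that there is an edge from any vertex of any interval to any other, and both claims follow.
\end{proof}

\begin{lem}\label{lem:invert}
Let $X\to X'$ be a 3-Segal fibration between quasi-3-Segal sets, with $X$ reversible. Then it has the right lifting property against $\Delta[1]\into J$.
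\end{lem}

\begin{proof}
Let $f$ be the given edge of $X$ and $f'$ its image. In the filtration of Lemma \ref{lem:filtration}, the $k$th step is a lifting problem for $\partial\Delta[2k-1]\into\Delta[2k-1]$ against $I_f\to I_{f'}$. Its first vertex is the triangle $xyy$, which is $\top$. Applying $\kappa$ gives a lifting problem for $\Lambda^0[2k]\into\Delta[2k]$ whose edge $0\to1$ goes from $\bot$ to $\top$. This problem has a solution by Lemma \ref{lem:interval} and (i). The face $d_0$ of that solution solves the original problem.
\end{proof}

The next lemma is the step where reversibility takes the place of the 2-Segal condition.

\begin{lem}\label{lem:threeiso}
A 3-Segal fibration $X\to X'$ between reversible quasi-3-Segal sets has the right lifting property against $j(1^a,1^b)$ whenever $a+b\geq1$.
\end{lem}

\begin{proof}
If $a,b\geq1$, this follows from Lemma \ref{lem:filtration}, since $1^a01^{2k-1}01^b$ contains $10101$. By symmetry we may assume $b=0$. Fix a map $J\to X$, and write $x$ also for the image of $x$. We must show that the map of slices
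\[
q\colon X_{/J}\longrightarrow X_{/x}\times_{X'_{/x}}X'_{/J}
\]
is a trivial fibration. A horn $u=1^i01^{n-i}$ with $i<n$ contains $01$, so each word $u01^{2k-1}0$ contains $01010$. By Lemma \ref{lem:filtration}, the map $q$ is a left fibration.

First suppose that $X'$ is a point, so that $q$ is $X_{/J}\to X_{/x}$. The retraction $\Delta[0]\star J\to J$ sending the cone point to $x$ induces a retraction $X_{/J}\star\Delta[0]\to X_{/J}$. So $X_{/J}$ is weakly contractible, and likewise so is $X_{/x}$.

We claim that $\tau_1X_{/x}$ is a groupoid. A vertex of $X_{/x}$ is an edge $f$ of $X$ ending at $x$, and $s_1f$ is an edge of $X_{/x}$ from $f$ to $s_0x$. For any edge $\rho\colon f\to g$ of $X_{/x}$, the simplex $s_2\rho$ shows that $s_1g\circ\rho=s_1f$ in $\tau_1X_{/x}$. So it suffices to invert each $s_1f$. Reversibility gives a $3$-simplex of $X$ with $d_2=s_1f$ and $d_1=s_0f$. Its face $d_0$ is an edge $\varepsilon\colon s_0x\to f$ of $X_{/x}$ with $\varepsilon\circ s_1f=\id_f$. We also have $s_1f\circ\varepsilon=s_1s_0x$, which is the identity of $s_0x$. This proves the claim. By (ii), the map $q$ is a Kan fibration between weakly contractible simplicial sets, so it is trivial.

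In general, the case just proved shows that the source and target of $q$ both map to $X_{/x}$ by trivial fibrations. Over each vertex of $X_{/x}$, the map $q$ is therefore a left fibration between contractible Kan complexes, and so is trivial by (ii). Thus $q$ has contractible fibers, and (ii) shows that it is a trivial fibration.
\end{proof}

\subsection{The model structure}

\begin{thm}\label{thm:three}
The reversible quasi-3-Segal sets are the fibrant objects of a Cisinski model structure. Both Joyal--Tierney adjunctions are Quillen equivalences with a localization of the Reedy model structure whose fibrant objects are the 3-Segal spaces $Z$ for which $s_0\colon Z_0\to Z_1$ is a weak equivalence. Not every reversible quasi-3-Segal set is quasi-2-Segal.
\end{thm}

\begin{proof}
Let $S=U_3\cup\{\Delta[1]\into J\}$. A fibrant object of $\mathcal M(S)$ is quasi-3-Segal, and each of its edges $f$ extends to $J$. The simplex $xyxy$ gives an edge $\top\to\bot$ in $I_f$, so the object is reversible by Lemma \ref{lem:interval}.

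Conversely, let $X$ be a reversible quasi-3-Segal set. We check the lifting conditions of Theorem \ref{thm:cisinski}. By Lemma \ref{lem:threeiso} and Theorem \ref{thm:isohorn}, the object $X$ fills $(\{x\}\into J)\pp g$ for every monomorphism $g$. In particular, evaluation at a vertex $X^{J^k}\to X$ is a trivial fibration, so $X^{J^k}$ is reversible. Write $A_k\into J^k$ for $(\partial J\into J)^{\pp k}$. By Proposition \ref{prop:product}, the map $X^{J^k}\to X^{A_k}$ is a 3-Segal fibration between quasi-3-Segal sets. By Lemma \ref{lem:invert}, it also has the right lifting property against $\Delta[1]\into J$. So $X$ is fibrant.

We now apply Theorem \ref{thm:ara}. If $Z$ is local for $S$ and the iso-horns, then it is 3-Segal by Corollary \ref{cor:segal}. It is local for $\{x\}\into\Delta[1]$ by 2-out-of-3, so $s_0$ is a weak equivalence.

Conversely, suppose that $Z$ is 3-Segal and $s_0\colon Z_0\to Z_1$ is a weak equivalence. For a simplicial set $A$, define $Z/A$ by $(Z/A)_n=\Hom(A,Z_n)$. By adjunction, $Z$ is local for a monomorphism exactly when the maps $Z/B\to Z/A$, for all $A\subseteq B$, have the right lifting property against it. So these maps are 3-Segal fibrations between quasi-3-Segal sets.

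Each $Z/A$ is reversible. Indeed, an edge $f$ of $Z/A$ is a map $A\to Z_1$. An edge $\top\to\bot$ in $I_f$ is a lift of the composite
\[
A\xrightarrow{\ f\ }Z_1\longrightarrow Z(\Lambda(0110))
\]
along the Kan fibration $Z[0110]$, where the second map is induced by sending the vertices of $\Lambda(0110)$ to $0,1,0,1$. Such a lift exists if $f$ factors through $s_0$. Every $f$ is homotopic to such a map, so a lift always exists.

Lemmas \ref{lem:invert} and \ref{lem:threeiso} now show that $Z$ is local for $\Delta[1]\into J$ and for $j(1^a,1^b)$ with $a+b\geq1$. It is local for $\{x\}\into J$ by 2-out-of-3. This identifies the fibrant simplicial spaces. The last claim is Example \ref{ex:sets} below.
\end{proof}

\begin{ex}\label{ex:sets}
We use a version, for finite sets, of the two-dimensional Segal construction studied in \cite{Poguntke}. A \emph{label} on $[n]$ is a monotone surjection $[n]\to[2]$. Equivalently, it is a pair of distinct \emph{gaps}, a gap being a pair of consecutive elements. Let $G_n$ be the groupoid whose objects are finite subsets of $\mathbb N$ with a label on $[n]$ attached to each element, and whose morphisms are the label-preserving bijections. A simplicial operator acts by precomposing the labels and discarding the elements whose labels are no longer surjective. This defines a simplicial groupoid with $G_0$ and $G_1$ trivial. Let $Z$ be a Reedy fibrant replacement of its levelwise nerve.

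We check that $Z$ is 3-Segal. Let $P\subseteq[n]$ be gapped. For $i\in P$, let $C_i$ be the set of the one or two gaps adjacent to $i$. These sets are disjoint, and together with the remaining singletons they partition the gaps of $[n]$ into classes. For $R\subseteq P$, each gap of $[n]\smallsetminus R$ comes from a single class. Sorting elements by their labels, the cube $R\mapsto G_{[n]\smallsetminus R}$ is equivalent to a product of cubes indexed by unordered pairs $\{C,C'\}$ of possibly equal classes. The factor for $\{C,C'\}$ is constant in the direction $i$ unless $C_i$ is $C$ or $C'$.

If $|P|=3$, every factor is constant in some direction, and so is homotopy cartesian. If $P=\{i,k\}$ avoids $0$ and $n$, the only factor needing attention is that of $\{C_i,C_k\}$. It is homotopy cartesian because a finite set with a map to $C_i\times C_k$ is the same as a finite set with maps to $C_i$ and to $C_k$. So $Z$ is 3-Segal, and the proof of Theorem \ref{thm:three} shows that $X=i_1^*Z=Z/\Delta[0]$ is a reversible quasi-3-Segal set.

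However, $X$ fails the 2-Segal horn $\Lambda^{2,4}[4]=\Lambda(11010)$. On the faces $1234$, $0234$ and $0124$, take the same one-element set with the labels
\[
1\,|\,2\,|\,34,\qquad 0\,|\,23\,|\,4,\qquad 01\,|\,2\,|\,4,
\]
written by listing their fibers. These objects agree on the triangles $124$ and $024$, and the first two both restrict to the empty set on $234$. So they define a horn in $X$. A filler would give an object of $G_4$ with these faces up to isomorphism. By the first face, that object would have an element labelled $01\,|\,2\,|\,34$. This label restricts to $0\,|\,2\,|\,34$ on $0234$, contradicting the second face.
\end{ex}

\appendix

\section{Additional remarks}\label{sec:remarks}

\subsection{Horns which omit part of the spine}

We have not classified the model structures defined by arbitrary sets of generalized horns when neither the spine hypothesis nor the contractibility hypothesis is imposed. Theorem \ref{thm:three} shows that any such classification must include examples which are not 2-Segal. We do not know whether there are analogous examples for every $d$-Segal condition.

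\subsection{Other subcomplexes of simplices}

Proposition \ref{prop:subcomplexes} assumes that the model structure is cartesian. For spinal generalized horns this property is automatic, by Theorems \ref{thm:model} and \ref{thm:classification}. We do not know whether the assumption can be removed for arbitrary subcomplexes containing the spine. Lemmas \ref{lem:loops} and \ref{lem:start} still apply in that setting, but the test objects no longer fail only a short list of shapes.

\end{document}
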